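\documentclass[12pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mis}{\operatorname{mis}}
\def\eps{\varepsilon}

\title{The number of maximal $K_{r+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh and Pet\v{r}\'{i}\v{c}kov\'{a} counted the maximal triangle-free graphs on $n$ vertices and asked what happens for larger cliques. We show that for every $r\ge 10^5$ the number of maximal $K_{r+1}$-free graphs is $2^{\beta_r(1-1/r)n^2/2+o(n^2)}$, where $\beta_r$ is the best exponent in a Moon--Moser type inequality for $r$-partite graphs. We also show that, in contrast with the triangle case, almost all of these graphs become $r$-partite after $o(n)$ vertices are deleted. The proof combines a packing of cliques in a nearly complete graph with a stability argument.
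\end{abstract}

Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved that there are $2^{(1-1/r)n^2/2+o(n^2)}$ $K_{r+1}$-free graphs on $[n]$, and Kolaitis, Pr\"omel and Rothschild~\cite{KPR} showed that almost all of them are $r$-partite. These theorems say little about the number $M_{r+1}(n)$ of \emph{maximal} $K_{r+1}$-free graphs on $[n]$, since an $r$-partite graph can be maximal only if it is complete $r$-partite. Answering a question of Erd\H{o}s, Balogh and Pet\v{r}\'{i}\v{c}kov\'{a}~\cite{BP} proved that $M_3(n)=2^{n^2/8+o(n^2)}$. Balogh, Liu, Pet\v{r}\'{i}\v{c}kov\'{a} and Sharifzadeh~\cite{BLPS} then showed that almost every maximal triangle-free graph has a vertex partition into an independent set and a set inducing a perfect matching. Both papers raise the following problem.

\begin{problem}
Find the corresponding results for maximal $K_{r+1}$-free graphs when $r\ge3$.
\end{problem}

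A construction recorded in~\cite{BP}, which arose in a discussion with Alon and \L uczak, uses $r$ equal classes, all but one of which carry a perfect matching. It gives $M_{r+1}(n)\ge 2^{(1-1/r)n^2/4+o(n^2)}$, and the authors of~\cite{BLPS} suspected that this is the truth. The upper bound in~\cite{BP} improves the exponent for all $K_{r+1}$-free graphs by a small unspecified constant. It was left open whether $\log M_{r+1}(n)/n^2$ converges. Alon observed that the limits, if they exist, are monotone in $r$, and strict monotonicity was also left open (see~\cite{BP,BLPS}). Throughout, $\log$ has base $2$.

Here we solve the problem for all large $r$. An \emph{$r$-system} $(B,\cS)$ consists of a graph $B$ with a fixed partition into $r$ independent sets (possibly empty), and a family $\cS$ of vertex sets. Each $S\in\cS$ has at most one vertex in each part and spans at least one edge of $B$. A set $I\subseteq E(B)$ is \emph{independent} if $E(B[S])\not\subseteq I$ for all $S\in\cS$. Write $\mis(B,\cS)$ for the number of maximal independent sets, and let $\beta_r$ be the least real number such that
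\begin{equation}\label{eq:beta}
\mis(B,\cS)\le 2^{\beta_r e(B)}\qquad\text{for every $r$-system $(B,\cS)$.}
\end{equation}
This inequality is of the same kind as the bounds of Moon and Moser~\cite{MM} and Hujter and Tuza~\cite{HT} on maximal independent sets in graphs.

\begin{theorem}\label{thm_main}
For every $r\ge10^5$,
$$M_{r+1}(n)=2^{\beta_r(1-1/r)n^2/2+o(n^2)}.$$
\end{theorem}

We also find the typical structure. The matchings inside the classes, which account for almost all maximal triangle-free graphs, disappear.

\begin{theorem}\label{thm_structure}
For every $r\ge10^5$ and $\gamma>0$ there is $\delta>0$ such that, for large $n$, all but at most $2^{-\delta n^2}M_{r+1}(n)$ of the maximal $K_{r+1}$-free graphs on $[n]$ contain $r$ disjoint independent sets, each of size at least $(1/r-\gamma)n$.
\end{theorem}

The lower bound holds without the restriction to large $r$.

\begin{theorem}\label{thm_lower}
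For every $r\ge3$ we have $M_{r+1}(n)\ge2^{\beta_r(1-1/r)n^2/2+o(n^2)}$.
\end{theorem}

We have no closed form for $\beta_r$. The following estimates suffice for the proofs.

\begin{proposition}\label{prop_beta}
Let $r\ge3$ and $k=\binom r2$. Then $\beta_{r+1}\ge\beta_r\ge\frac13\log3$ and
$$1-\frac{\log k+2}{2k}\le\beta_r\le1-\frac1k.$$
\end{proposition}

Thus for $r\ge10^5$ the limit of $\log M_{r+1}(n)/n^2$ exists and is strictly increasing in $r$. Since $\frac13\log3>\frac12$, the value suggested in~\cite{BLPS} is too small for every $r\ge3$.

The lower bound rests on the fact that $o(n)$ extra vertices can impose any given $r$-system on almost all edges of the Tur\'an graph. For the upper bound we fix a sparse part of the graph and count maximal independent sets, as in~\cite{BP}. The new point is that each edge of a matching inside the classes costs $\Omega(n/r)$ bits, while it can gain only $2(1-\beta_r)n$ bits.

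Our first tool is a weighted form of the method of Erd\H{o}s, Frankl and R\"odl~\cite{EFR}. If the vertices of a graph have weights in $\{1,2\}$, call the graph \emph{light} if every clique has total weight at most $r$.

\begin{theorem}\label{thm_cont}
Let $r\ge2$ and $\eps>0$, and let $n$ be large. For every set $V$ of at most $n$ vertices with weights in $\{1,2\}$ there is a family of at most $2^{\eps n^2}$ light graphs on $V$ such that every light graph on $V$ has at most $\eps n^2$ edges outside some member of the family.
\end{theorem}

Indeed, if $|V|\le\sqrt\eps n$, the empty graph suffices. Otherwise take a sufficiently fine Szemer\'edi partition of the given graph, with constant weight on each non-exceptional class. Form a new graph by completely joining the regular pairs of density at least $\eps$. It misses at most $\eps n^2$ of the original edges. By the counting lemma, each of its cliques on at most $r+1$ vertices yields a clique of the same weight in the original graph, so it is light. There are only $2^{O(n)}$ graphs of this form.

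Next we need the stability theorem of F\"uredi~\cite{Furedi}, in the form that his proof gives.

\begin{theorem}\label{thm_fur}
Every $K_{r+1}$-free graph $G$ has a vertex partition $V_1,\dots,V_r$ such that the number of edges inside the parts is at most half the number of non-adjacent pairs with ends in different parts.
\end{theorem}

To recall the argument, put $U_1=V(G)$, let $U_{i+1}$ be a largest neighbourhood in $G[U_i]$, and put $V_i=U_i\setminus U_{i+1}$. Then $U_{r+1}=\emptyset$ and $2e(V_i)+e(V_i,U_{i+1})\le|V_i||U_{i+1}|$, and we sum over $i$.

We also use Pippenger's theorem on almost perfect matchings, see~\cite{PS}.

\begin{theorem}\label{thm_pip}
For all $u\ge2$ and $\eps>0$ there is $\delta>0$ with the following property. If for some $\Delta>0$ a $u$-uniform hypergraph has all degrees in $[(1-\delta)\Delta,(1+\delta)\Delta]$ and all pair degrees at most $\delta\Delta$, then it has a matching covering all but an $\eps$ fraction of its vertices.
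\end{theorem}

Finally, let $K_r(m)$ be the complete $r$-partite graph with parts of size $m$, and colour its edges independently at random. Let $X$ count the copies of a fixed coloured $v$-vertex configuration through a given edge $e$, whose colour is fixed. Recolouring another edge changes $X$ by $O(m^{v-3})$ if that edge meets $e$, and by $O(m^{v-4})$ otherwise. So the bounded differences inequality~\cite{McD} gives
\begin{equation}\label{eq:conc}
\Pr\big(|X-\mathbb{E}X|>m^{v-9/4}\big)\le e^{-\Omega(\sqrt m)}.
\end{equation}

We prove Theorem~\ref{thm_lower} in Section~\ref{s_lower}, Proposition~\ref{prop_beta} in Section~\ref{s_beta}, and the two main results in Section~\ref{s_upper}. We write $k=\binom r2$ throughout. A \emph{cross pair} is a pair of vertices in different parts.

\section{Proof of Theorem~\ref{thm_lower}}\label{s_lower}

We start with a packing of cliques in a nearly complete multipartite graph, together with a labelling that isolates the triangles of the packing. The use of convexity goes back to Behrend~\cite{Behrend}. The idea of using high-dimensional geometry and error-correcting codes to decompose a \emph{nearly complete} graph is due to Alon, Moitra and Sudakov~\cite{AMS}, who decomposed such graphs into induced matchings. Here we need cliques in place of edges, and a sublinear number of labels.

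\begin{lemma}\label{lem_lines}
Fix $h\ge3$ and $\eps>0$, and let $N$ be large. There are a set $\Omega$ with $|\Omega|\le N$ and a family $\cP$ of at least $(1-\eps)N^2$ subsets of $[h]\times\Omega$, called lines, each having exactly one point in every set $\{a\}\times\Omega$, with the following properties.
\begin{enumerate}
\item[(i)] Two distinct points lie on at most one line.
\item[(ii)] The lines can be labelled with at most $N^{2/3}$ labels so that the following holds. Say that a point \emph{sees} a label if it lies on a line with that label. If three distinct points see a common label and every two of them lie on a line, then all three lie on one line.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a prime $q>(2h+1)^{2h}$. Let $d$ be the largest integer with $q^d\le N/\log N$, and let $w$ be the largest integer with $w\le N/q^d$ and $w\equiv1\pmod{h!}$. Put $\Omega=\mathbb{Z}_q^d\times\mathbb{Z}_w$. Then $w=O(d)$ and $|\Omega|=(1-o(1))N$, and multiplication by any of $1,\dots,h-1$ is a bijection of $\Omega$. For $x\in\Omega$ let $\bar x\in\mathbb{Z}^d$ be the representative of its $\mathbb{Z}_q^d$-component with all entries in $(-q/2,q/2)$.

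For $s,t\in\Omega$ put $x_a=s+at$ and $P(s,t)=\{(a,x_a):a\in[h]\}$. Two points with different first coordinates lie in exactly one of these sets. Let $\cP$ consist of the sets $P(s,t)$ for which
\begin{equation}\label{eq:orth}
|\langle\bar x_a,\bar x_b\rangle|\le d^{2/3}\qquad\text{for all }a\ne b.
\end{equation}
Then (i) holds. For uniformly random $s,t$ and $a\ne b$, the $2d$ entries of $\bar x_a$ and $\bar x_b$ are independent and have mean zero. Hence $\mathbb{E}\langle\bar x_a,\bar x_b\rangle^2\le dq^4$, and Chebyshev's inequality gives $|\cP|=(1-o(1))N^2$.

Put $L=12h^2d^{2/3}$ and $d'=\lceil d^{3/4}\rceil$. At most $(qd)^L<q^{d'}$ vectors of $\mathbb{Z}_q^d$ have at most $L$ nonzero entries. So with positive probability a random linear map $\mathbb{Z}_q^d\to\mathbb{Z}_q^{d'}$ sends none of them, except $0$, to $0$. Taking the product of such a map with the identity on $\mathbb{Z}_w$, we obtain a homomorphism $\sigma:\Omega\to\mathbb{Z}_q^{d'}\times\mathbb{Z}_w$ such that
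\begin{equation}\label{eq:code}
\text{if $\sigma(\xi)=0$ and $\bar\xi$ has at most $L$ nonzero entries, then $\xi=0$.}
\end{equation}

For a line $P(s,t)$ define the \emph{carries} $\kappa_a\in\{-h,\dots,h\}^d$ by $\bar s+a\bar t=\bar x_a+q\kappa_a$. The label of the line is the list of all
$$\kappa_a,\qquad\|\bar x_a\|^2,\qquad\langle\bar x_a,\kappa_b\rangle,\qquad\sigma(x_a)\qquad(a,b\in[h]).$$
The number of labels is at most $(2h+1)^{hd}d^{O(1)}(wq^{d'})^h\le q^{d/2+o(d)}\le N^{2/3}$.

Let $(a,x),(b,y),(c,z)$ be three points as in (ii). Then $a,b,c$ are distinct. Take any line with their common label, and let $x_i$ and $\kappa_i$ refer to this line. Put
$$\alpha_1=b-c,\quad\alpha_2=c-a,\quad\alpha_3=a-b,\quad u=q(\alpha_1\kappa_a+\alpha_2\kappa_b+\alpha_3\kappa_c).$$
Since $\alpha_1+\alpha_2+\alpha_3=0$ and $a\alpha_1+b\alpha_2+c\alpha_3=0$, we have
\begin{equation}\label{eq:zero}
\alpha_1\bar x_a+\alpha_2\bar x_b+\alpha_3\bar x_c+u=0.
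\end{equation}
The point $(a,x)$ sees the label, so $\|\bar x\|=\|\bar x_a\|$, $\langle\bar x,u\rangle=\langle\bar x_a,u\rangle$ and $\sigma(x)=\sigma(x_a)$. The same holds for $y$ and $x_b$, and for $z$ and $x_c$. Expand $\|\alpha_1\bar x+\alpha_2\bar y+\alpha_3\bar z+u\|^2$ and subtract the squared norm of the left side of \eqref{eq:zero}. Only three terms survive, of the form $2\alpha_1\alpha_2(\langle\bar x,\bar y\rangle-\langle\bar x_a,\bar x_b\rangle)$. Every two of our points lie on a line, so \eqref{eq:orth} gives
$$\|\alpha_1\bar x+\alpha_2\bar y+\alpha_3\bar z+u\|^2\le3\cdot2h^2\cdot2d^{2/3}=L.$$
This vector is integral and $u\equiv0\pmod q$. Therefore, for $\xi=\alpha_1x+\alpha_2y+\alpha_3z\in\Omega$, the vector $\bar\xi$ has at most $L$ nonzero entries. Also $\sigma(\xi)=\sigma(\alpha_1x_a+\alpha_2x_b+\alpha_3x_c)=0$, so $\xi=0$ by \eqref{eq:code}. The line through $(a,x)$ and $(b,y)$ contains a point $(c,z')$ with $\alpha_1x+\alpha_2y+\alpha_3z'=0$. Hence $z'=z$.
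\end{proof}

Fix $r\ge3$ and a small $\eps>0$. We first show that a nearly optimal system may be taken to fill almost all of $K_r(m)$.

\medskip\noindent
{\bf Claim 1.} For some $m$ there is an $r$-system $(B,\cS)$ with all parts of size $m$ such that $\log\mis(B,\cS)\ge(\beta_r-\eps)km^2$.

\begin{proof}
Take an $r$-system $(B_0,\cS_0)$ with $e(B_0)>0$ and $\log\mis(B_0,\cS_0)\ge(\beta_r-\eps/2)e(B_0)$. We may delete its isolated vertices. Since $\mis$ is multiplicative over disjoint unions, we may also replace the system by the disjoint union of the $r!$ systems obtained by permuting its parts. Now $B_0$ has the same number $\ell$ of edges between every two parts. Let it have $v$ vertices, $u$ edges and $f$ non-adjacent cross pairs.

Colour each edge of $K_r(m)$ red with probability $\rho=\eps/4$ and blue otherwise, independently. A \emph{placement} is a part-preserving injection $V(B_0)\to V(K_r(m))$ that sends the edges of $B_0$ to blue edges and all other cross pairs to red edges. By \eqref{eq:conc}, with high probability every blue edge is used by
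$$(1+o(1))\,\ell(1-\rho)^{u-1}\rho^fm^{v-2}$$
placements, and there are $(1-\rho+o(1))km^2$ blue edges. Any two blue edges are used together by $O(m^{v-3})$ placements. Each image of $E(B_0)$ under a placement arises from the same number of placements, namely the number of part-preserving automorphisms of $B_0$. So for large $m$, Theorem~\ref{thm_pip} applies to the hypergraph of these images. It gives placements whose images of $E(B_0)$ are disjoint and together have at least $(1-\eps/2)km^2$ edges.

Let $B$ be the spanning subgraph of $K_r(m)$ formed by these edges, and let $\cS$ consist of the images of the members of $\cS_0$ under the chosen placements. If $S$ is the image of $S_0$, then every pair in $S$ is either red or the image of an edge of $B_0[S_0]$. Thus $E(B[S])$ is exactly the image of $E(B_0[S_0])$. It follows that $\mis(B,\cS)=\mis(B_0,\cS_0)^{e(B)/u}$, which proves the claim.
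\end{proof}

Fix this system, put $h=rm$, and identify $V(B)$ with $[h]$. Apply Lemma~\ref{lem_lines} with $N=\lfloor(1-\eps)n/h\rfloor$. For every line $P\in\cP$ choose a maximal independent set $I_P$ of $(B,\cS)$. Define a graph $H$ containing the points of $[h]\times\Omega$ as follows.
\begin{itemize}
\item On each line $P$, join the points with first coordinates $a$ and $b$ if $ab\in I_P$, or if $ab$ is a cross pair that is not an edge of $B$.
\item For every label $\ell$ and every $S\in\cS$, add a clique $C_{\ell,S}$ of $r+1-|S|$ new vertices. Join it completely to all points $(a,x)$ that see $\ell$ and have $a\in S$.
\end{itemize}
There are $O(N^{2/3})$ new vertices, so we can bring the total to $n$ by adding isolated vertices. The vertex set does not depend on the choice of the sets $I_P$, and we identify it with $[n]$.

\medskip\noindent
{\bf Claim 2.} The graph $H$ is $K_{r+1}$-free. If $ab\in E(B)\setminus I_P$, then joining the two corresponding points of $P$ creates a $K_{r+1}$.

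\begin{proof}
The points induce an $r$-partite graph, and there are no edges between different cliques $C_{\ell,S}$. So a copy of $K_{r+1}$ meets exactly one clique $C_{\ell,S}$. Its other vertices are points that see $\ell$ and have distinct first coordinates in $S$. There must be exactly $|S|\ge2$ of them, and every two lie on a line. By Lemma~\ref{lem_lines}, all of them lie on a single line $P$. Then $E(B[S])\subseteq I_P$, a contradiction.

For the second statement, the maximality of $I_P$ gives $S\in\cS$ with $ab\in E(B[S])\subseteq I_P\cup\{ab\}$. Let $\ell$ be the label of $P$. Then $C_{\ell,S}$ and the points of $P$ with first coordinate in $S$ span a $K_{r+1}$ from which only the pair in question is missing.
\end{proof}

Extend $H$ to a maximal $K_{r+1}$-free graph. By Claim~2, every $I_P$ can be read off from the extension. Hence, for large $n$,
$$\log M_{r+1}(n)\ge|\cP|\log\mis(B,\cS)\ge(1-\eps)N^2(\beta_r-\eps)km^2\ge(\beta_r-5\eps)\frac{k}{r^2}n^2.$$
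Since $k/r^2=(1-1/r)/2$, Theorem~\ref{thm_lower} follows. \qed

\section{Proof of Proposition~\ref{prop_beta}}\label{s_beta}

An $r$-system is an $(r+1)$-system with an empty part, so $\beta_{r+1}\ge\beta_r$. A triangle $B$ with $\cS=\{V(B)\}$ has three maximal independent sets, so $\beta_3\ge\frac13\log3$.

For the upper bound, choose two parts of $B$ joined by a set $E'$ of at least $e(B)/k$ edges. Every $S\in\cS$ spans at most one edge of $E'$. An edge $e\in E'$ is missing from a maximal independent set $I$ if and only if $e\in E(B[S])\subseteq I\cup\{e\}$ for some $S\in\cS$. So $I\setminus E'$ determines $I$, and $\mis(B,\cS)\le2^{(1-1/k)e(B)}$.

For the lower bound, take $B=K_r(m)$ with $m\to\infty$. Put the vertex set of each $K_r$ into $\cS$ independently with probability $p=2^{k-1}m^{2-r}\ln k$. By \eqref{eq:conc} and the law of large numbers, at least half of all sets $I\subseteq E(B)$ have the following two properties. First, $|I|=(1/2+o(1))km^2$. Second, every edge of $B$ lies in $(1+o(1))2^{1-k}m^{r-2}$ copies of $K_r$ whose other edges all belong to $I$. By double counting, such an $I$ contains $(1+o(1))2^{-k}m^r$ copies of $K_r$.

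The set $I$ is a maximal independent set if no $K_r$ of $I$ is chosen and, for each $e\notin I$, some $K_r$ whose only edge outside $I$ is $e$ is chosen. These events concern disjoint families of cliques, so they all hold with probability
$$e^{-(1+o(1))(m^2\ln k)/2}\Big(1-\frac1k+o(1)\Big)^{(1+o(1))km^2/2}\ge2^{-(\frac12\log k+1+o(1))m^2},$$
where we used $(1-1/k)^k\ge1/4$. Thus the expectation of $\mis(B,\cS)$ is at least $2^{(k-\frac12\log k-1-o(1))m^2}$. As $e(B)=km^2$, we are done. \qed

\section{Proof of Theorems~\ref{thm_main} and~\ref{thm_structure}}\label{s_upper}

Fix $r\ge10^5$ and a small $\eps>0$, and let $n$ be large. Write $\beta=\beta_r$ and $T=(1-1/r)n^2/2$. By Proposition~\ref{prop_beta} we have $\beta>1/2$ and
\begin{equation}\label{eq:eta}
(1-\beta)r\le\frac{2\log r+1}{r-1}\le\frac1{1500}.
\end{equation}
To each maximal $K_{r+1}$-free graph $H$ on $[n]$ we assign a \emph{record} in three steps.
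\begin{enumerate}
\item Apply Theorem~\ref{thm_cont} with all weights $1$. It gives a $K_{r+1}$-free graph $G$ from a fixed family such that $F=E(H)\setminus E(G)$ has size at most $\eps n^2$. For each $G$ we fix a partition $V_1,\dots,V_r$ as in Theorem~\ref{thm_fur}.
\item Choose a maximal matching in each $H[V_i]$, and let $W$ be the set of matched vertices. Each $V_i\setminus W$ is independent in $H$. The matching edges and the single vertices outside $W$ are the \emph{blocks}. The weight of a block is its size.
\item Define a graph $\Gamma_H$ on the blocks by joining two blocks in different parts if $H$ is complete between them. This graph is light, because $H$ is $K_{r+1}$-free. Theorem~\ref{thm_cont} gives a light graph $\Gamma$, from a family depending only on the blocks, such that $F'=E(\Gamma_H)\setminus E(\Gamma)$ has size at most $\eps n^2$.
\end{enumerate}
The record consists of $G$, $F$, the matchings, $\Gamma$ and $F'$. The number of records is at most
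\begin{equation}\label{eq:records}
2^{2\eps n^2}(e/\eps)^{2\eps n^2}n^n.
\end{equation}

Fix a record. Let $b$ be the number of cross pairs that are not edges of $G$, and put $c=\frac12\sum_i(|V_i|-n/r)^2$. There are $T-c$ cross pairs, so Theorem~\ref{thm_fur} gives
\begin{equation}\label{eq:eG}
e(G)\le T-c-b/2.
\end{equation}
Call a pair of blocks in different parts \emph{closed} if $G$ is complete between them but the pair is not in $E(\Gamma)\cup F'$. No graph $H$ with our record is complete between the blocks of a closed pair. Let $z$ be the number of closed pairs, and put $\Lambda=b+c+z$.

\medskip\noindent
{\bf Claim 3.} At most $2^{\beta T-\Lambda/11+(1-\beta)|W|n}$ graphs $H$ have the given record.

\begin{proof}
Write $z=z_1+z_2$, where $z_2$ counts the closed pairs of two single vertices. Let $e_W\le|W|n$ be the number of edges of $G$ meeting $W$. We first decide which of these edges belong to $H$. The $z_1$ closed pairs involving a matching edge give disjoint sets of two or four such edges, none of which is contained in $E(H)$. So the number of choices is at most
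$$2^{e_W}(15/16)^{z_1}\le2^{e_W-z_1/11}.$$

Let $B$ be the graph on $[n]\setminus W$ formed by the edges of $G$ that are cross pairs and are not closed. It has parts $V_i\setminus W$, and $e(B)\le e(G)-e_W-z_2$. Every edge of $H$ lies in $F$, or is one of the edges just chosen, or lies in $B$. Hence the graph $H_0=H-E(B)$ is already determined. Put
$$\cS=\{K\setminus W:\ K\text{ is the vertex set of a $K_{r+1}$ in }H_0\cup B\}.$$
The graph $H_0\cup B$ has no edge inside any $V_i\setminus W$, so each $S\in\cS$ has at most one vertex in each part. The graph $H_0$ is $K_{r+1}$-free, so each $S\in\cS$ spans an edge of $B$. Thus $(B,\cS)$ is an $r$-system.

For $I\subseteq E(B)$, the graph $H_0\cup I$ is $K_{r+1}$-free exactly when $I$ is independent. Since $H$ is maximal, $E(H)\cap E(B)$ is a maximal independent set. By \eqref{eq:beta} there are at most $2^{\beta e(B)}$ choices for it. The logarithm of the total number of choices is therefore at most
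$$e_W-\frac{z_1}{11}+\beta\big(e(G)-e_W-z_2\big)\le\beta e(G)+(1-\beta)|W|n-\frac z{11}.$$
The claim follows from \eqref{eq:eG} and $\beta>1/2$.
\end{proof}

The next claim shows that a large set $W$ has to be paid for in $\Lambda$.

\medskip\noindent
{\bf Claim 4.} $|W|n/r\le64(\Lambda+\eps n^2)$.

\begin{proof}
Let $y$ be the number of pairs of blocks in different parts that are not adjacent in $\Gamma$. Each such pair is closed, or lies in $F'$, or contains a cross pair missing from $G$. So $y\le z+\eps n^2+b$.

Put $m=n/r$. Call $V_i$ \emph{small} if $|V_i|<m/2$ and \emph{large} if $|V_i|>2m$. Let $j$ be the number of small parts, and let $W'$ be the set of vertices of $W$ in parts that are neither small nor large.

From each part that is not small, independently pick a uniformly random vertex and take its block. Let $D$ be the number of chosen blocks of weight $2$, and let $Z$ be the number of pairs of chosen blocks that are not adjacent in $\Gamma$. Deleting one block from each such pair leaves a clique of $\Gamma$ of weight at least $r-j+D-2Z$. Since $\Gamma$ is light,
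$$D\le j+2Z.$$
Each block is chosen with probability at most $4/m$, so $\mathbb{E}Z\le16y/m^2$. Also $\mathbb{E}D\ge|W'|/(2m)$. Hence $m|W'|\le2jm^2+64y$. Adding the vertices of the small and large parts, we get
$$m|W|\le64y+\frac52jm^2+m\sum_{V_i\text{ large}}|V_i|.$$
A small part contributes at least $m^2/8$ to $c$, and a large part $V_i$ contributes at least $m|V_i|/4$. So $m|W|\le64y+20c\le64(\Lambda+\eps n^2)$.
\end{proof}

By Claim~4 and \eqref{eq:eta},
$$(1-\beta)|W|n\le\frac{64}{1500}(\Lambda+\eps n^2)\le\frac{\Lambda}{22}+\eps n^2.$$
Combine this with Claim~3 and \eqref{eq:records}, and put $\eps'=4\eps+2\eps\log(e/\eps)$. For every $x\ge0$, the number of maximal $K_{r+1}$-free graphs whose record has $\Lambda\ge x$ is at most
\begin{equation}\label{eq:final}
2^{\beta T-x/22+\eps'n^2}.
\end{equation}
Taking $x=0$ and letting $\eps\to0$ gives $M_{r+1}(n)\le2^{\beta T+o(n^2)}$. Together with Theorem~\ref{thm_lower}, this proves Theorem~\ref{thm_main}.

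For Theorem~\ref{thm_structure}, put $\delta=\frac1{66}\min\{\gamma/(256r),\gamma^2/8\}$, and choose $\eps$ so that $\eps'\le\delta$. Suppose that $H$ does not contain the required independent sets. The sets $V_i\setminus W$ are disjoint and independent, so either $|W|\ge\gamma n/2$ or some part has size at most $n/r-\gamma n/2$. In the first case Claim~4 gives $\Lambda\ge\gamma n^2/(128r)-\eps n^2$. In the second case $\Lambda\ge c\ge\gamma^2n^2/8$. In both cases $\Lambda\ge66\delta n^2$. By \eqref{eq:final} there are at most $2^{\beta T-2\delta n^2}$ such graphs. By Theorem~\ref{thm_lower}, this is at most $2^{-\delta n^2}M_{r+1}(n)$ for large $n$. \qed

\section{Concluding remarks}

We did not optimize the constant $10^5$, which enters only through \eqref{eq:eta}. Some restriction on $r$ is necessary: $\beta_2=0$, so Theorem~\ref{thm_main} fails for triangles. For $3\le r<10^5$ we have proved only the lower bound. In the first open case it gives $M_4(n)\ge3^{n^2/9+o(n^2)}$, and we do not know whether edges inside the classes can do better there.

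With $\lambda_r=r(r-1)(1-\beta_r)$, Theorem~\ref{thm_main} and Proposition~\ref{prop_beta} say that for $r\ge10^5$,
$$\log M_{r+1}(n)=\Big(1-\frac1r-\frac{\lambda_r}{r^2}\Big)\frac{n^2}2+o(n^2),\qquad2\le\lambda_r\le2\log r+1.$$
The sequence $\lambda_r$ is non-decreasing. To see this, take an $(r+1)$-system $(B,\cS)$ and a part that meets at most $2e(B)/(r+1)$ edges. Once we fix which of these edges lie in a maximal independent set, the rest of that set is a maximal independent set of an $r$-system on the other parts. Hence $1-\beta_{r+1}\ge\frac{r-1}{r+1}(1-\beta_r)$. We expect that $\lambda_r$ has order $\log r$, but we have not proved even that it is unbounded. By Theorem~\ref{thm_main}, this question is now entirely about the inequality \eqref{eq:beta}.

\end{document}
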